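# Exact Kinetic Monte Carlo for Noisy Feedback Control: removing the cost of frequent measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

A realistic feedback controller acts on a filtered record of many imperfect measurements. The closed-loop kinetic Monte Carlo (KMC) algorithm of Chittari and Lu assumes error-free measurements. General exact methods that allow errors generate every outcome, so a trajectory of length $T$ at measurement frequency $\nu$ costs of order $\nu T$ operations. We present an exact algorithm for noisy measurements and smooth nonlinear controllers with fading memory, including low-pass and Bayesian filters. After a single set-up of $O(\log\nu)$ operations, it generates each trajectory at expected cost $O(T^{1+\varepsilon})$, independently of $\nu$, for any fixed $\varepsilon>0$. It replaces blocks of measurements by tabulated representatives and removes the resulting error by rejection sampling. We verify its assumptions for a Bayesian Maxwell's refrigerator.

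## I. Introduction

Feedback at the molecular scale relies on noisy information. A single measurement often reveals little, so the controller measures frequently and filters the results [1,2]. Measurement noise also changes the thermodynamic performance of information engines [3]. In such systems, a large number of measurements may separate two physical transitions.

Gillespie's direct method [4] is exact for constant rates. Time-dependent rates can be treated by integrating the escape rate [5] or by thinning [6,7]. Chittari and Lu [8] extended the first approach to scheduled feedback. They observed that every measurement before the next jump returns the present state, which determines the control protocol up to that jump.

Measurement errors make this protocol random. One can restore exactness by drawing every outcome and updating the controller each time, but the cost is then of order $\nu T$. Thinning alone does not help, because it needs the controller state at each candidate time. Shortcuts exist when the controller's multi-step law is explicit, as for finite-state controllers or linear filters with Gaussian noise.

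Other accelerated methods do not close this gap. Marginal simulation [9] integrates out a fast environment, but in general needs an approximate closure. Exact batching of reactions [10] uses the exchangeability of molecules, whereas a filter depends on the order of its inputs. Exact diffusion samplers [11] treat Brownian noise, which only approximates a discrete measurement record. We know of no earlier exact method with cost sublinear in $\nu$ for the class of controllers considered here.

In this work, we remove the dependence on $\nu$ from the cost of a trajectory. We use three known ideas: moment-matched cubature with recombination [12], Lindeberg's replacement of one variable at a time [13], and exact correction of an approximation by rarely used residuals or randomized levels [14,15]. The new step is a uniform bound on the likelihood ratio of a single replacement. This ratio is computable, so each residual can be sampled without evaluating the true probability of any trajectory.

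## II. Theory and Algorithms

### A. Theory: Jump processes under noisy feedback

Consider a jump process $x(t)$ on a finite or countable set, with a bounded number of exits per state. It is measured at times $\tau_k=k/\nu$, where $\nu\ge1$ and $k\ge1$. Given the past, the outcome $y_k$ has law $K(\cdot\,|x(\tau_k))$. The number of possible outcomes and the number of distinct laws $K(\cdot\,|x)$ are bounded.

The controller state $z\in\mathbb R^d$ follows a smooth drift $b$ and receives a kick $g(y_k)$ at each measurement:

$$z(t)=z(0)+\int_0^t b(z(s))\,ds+U(t),\qquad U(t)=\sum_{\tau_k\le t}g(y_k).\tag{1}$$

The system jumps from $x$ to $x'$ at rate $R_{x'x}(z(t))$. Both $K$ and $g$ may depend on $\nu$. We assume the following, with constants independent of $\nu$ and $T$. Here $D^j$ denotes a derivative of order $j\ge1$.

- **(A1) Smooth rates.** The total escape rate is at most $\Lambda/2$. Each allowed rate is positive, and $|D^j\ln R_{x'x}|\le C_j$.
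- **(A2) Small kicks.** $|g(y)|\le C_0\nu^{-1/2}$ and $|\sum_yK(y|x)g(y)|\le C_0/\nu$.
- **(A3) Fading memory.** For any sequence of kick vectors, the map $\Phi_{t,s}:z(s)\mapsto z(t)$ is defined for all $t\ge s$, and $|D^j\Phi_{t,s}|\le C_je^{-\gamma(t-s)}$ with $\gamma>0$.
- **(A4) Controlled drift.** $|D^jb|\le C_j(1+|b|)$. Moreover, for some $c_0>0$ and every $\theta\in(0,1]$, if $U$ varies by at most $c_0$ on each interval of length $\theta$, then $1+|b(z(t))|\le C_0/\theta$.

Assumption (A2) includes weak measurements with a finite signal-to-noise ratio per unit time. It also includes detectors of fixed accuracy whose outcomes are averaged with gain $1/\nu$. Section II E verifies (A3) and (A4) for standard controllers.

We assign unit cost to real arithmetic, elementary functions, integer parts and uniform random numbers. The same holds for evaluating a rate, a derivative of $b$ of fixed order, or the kick-free flow over at most one measurement period. Direct simulation needs this flow as well.

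**Theorem.** *Assume (A1)–(A4) and fix $\varepsilon\in(0,1]$. After a set-up of at most $C\ln(2\nu)$ operations, shared by all trajectories, Algorithm 1 returns $(x(t))_{0\le t\le T}$ with exactly its true law. Its expected cost is at most*

$$C(1+T)^{1+\varepsilon},$$

*where $C$ is independent of $\nu$ and $T$.*

If escape rates are bounded below, the output contains of order $T$ jumps. The bound is then optimal up to the factor $T^\varepsilon$.

Throughout, $C$ and $c$ are positive constants that depend only on $\varepsilon$, $d$ and the bounds above. We fix an even integer

$$m\ge 8(4+3/\varepsilon).\tag{2}$$

### B. Review of direct KMC: One update per measurement

In thinning [6], one draws Poisson candidate times $t_1<\dots<t_n$ at rate $\Lambda$ on $[0,T]$. At each of them the state changes with probabilities

$$f(x'|x,z)=\frac{R_{x'x}(z)}{\Lambda}\quad(x'\ne x),\qquad f(x|x,z)=1-\sum_{x'\ne x}f(x'|x,z).$$

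Since $f(x|x,z)\ge1/2$, (A1) bounds every derivative of $\ln f$ for all allowed moves, including the null move.

We condition on the candidate times. It remains to sample the states $\omega=(x_1,\dots,x_n)$. Call the $N_i$ measurements in $(t_{i-1},t_i]$ *run $i$*, with $t_0=0$. The *direct method* draws their outcomes independently from $K(\cdot\,|x_{i-1})$, advances Eq. (1), and draws $x_i$. The joint probability of $\omega$ and the record is the product of the detector probabilities and the likelihood

$$F=\prod_{i=1}^n f(x_i|x_{i-1},z(t_i)).\tag{3}$$

Let $p(\omega)$ be the resulting marginal law.

The number and clustering of the candidates determine a time scale $h_*$:

$$L=1+T+n,\qquad S=\max_i\sum_{l\ge i}e^{-\gamma(t_l-t_i)},\qquad h_*=c_*\min\{S^{-8},L^{-\varepsilon}\}.\tag{4}$$

Here $c_*\le1$ is a sufficiently small constant, fixed by the estimates in the Appendix. A backward recursion computes $S$ in $O(n)$ operations.

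### C. Block approximations to the measurement record

*Summaries.* A *word* $w$ is a sequence of $2^j$ outcomes, of duration $h_j=2^j/\nu$. Write $\Phi_w$ for its exact action on the controller. Within a word of duration $h$, measure both time and the accumulated kick $U$ from its start. The *summary* $\sigma(w)$ consists of $U(h)$ and the integrals

$$I_{\alpha_1\dots\alpha_r}=\int_{0<s_1<\dots<s_r<h}U(s_1)^{\alpha_1}\cdots U(s_r)^{\alpha_r}\,ds_1\cdots ds_r,$$

where $1\le r<m$ and the multi-indices satisfy $|\alpha_l|<m$.

The summary of a concatenation is a polynomial in the summaries of its two parts. To see this, split the integration domain at the junction and apply the binomial theorem to $U$ in the second part.

With $\mathcal L_\alpha=(\partial^\alpha b/\alpha!)\cdot\nabla$, we approximate $\Phi_w(z)$ by the truncated Chen–Fliess expansion [16]

$$\Psi(z,\sigma)=z+U(h)+\sum I_{\alpha_1\dots\alpha_r}\,(\mathcal L_{\alpha_1}\cdots\mathcal L_{\alpha_r}\mathrm{id})(z).\tag{5}$$

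This expression is affine in $\sigma$ and costs $O(1)$ to evaluate, whatever the length of the word.

*Tables.* For each detector law we build distributions $\mu_j$ on words of length $2^j$, for all $h_j\le c_*$. Start from $\mu_0=K(\cdot\,|x)$, and obtain $\mu_j$ as follows.

1. Form all concatenations of two words from $\mu_{j-1}$, with product weights.
2. Discard those whose total kick exceeds $h_j^{1/4}$ in Euclidean norm, and renormalize. Call the discarded weight $\delta_j$.
3. Reweight the remaining words so that boundedly many have positive weight, preserving the mean of every polynomial in $\sigma$ of degree at most $m$.

The last step is Carathéodory reduction [12]. While the words outnumber the preserved monomials, the constraints have a null vector, and one moves the weights along it until a weight vanishes. Only weights and summaries are stored. Each level therefore costs $O(1)$, which gives the stated set-up cost. Lemma 2 in the Appendix shows that no table is empty.

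*Block models.* At level $j$, cut run $i$ into $\lfloor N_i/2^j\rfloor$ blocks of length $2^j$, followed by a *tail*. The tail has one block for each nonzero binary digit of $N_i\bmod 2^j$, in decreasing order of length.

The model evolves an approximate controller state $\hat z$, starting at $z(0)$. Blocks of duration less than $h_j^m$ are skipped. Every other block draws a word from the table for its length and the current system state, and sets $\hat z\leftarrow\Psi(\hat z,\sigma)$. For a single measurement, the exact update replaces $\Psi$. After run $i$, a copy of $\hat z$ is carried to $t_i$ by the kick-free flow and used to draw $x_i$.

Let $\hat F$ be Eq. (3) evaluated with $\hat z$. At level 0 nothing is skipped or approximated, so that model is the direct method.

*Replacement steps.* We pass from level $j$ to level $j-1$ in

$$B_j=1+\sum_i\lfloor N_i/2^j\rfloor\le L/h_j\tag{6}$$

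steps. The first lowers the skipping threshold to $h_{j-1}^m$. The others, in chronological order, each split one block of length $2^j$ into halves.

For each step, let $v$ denote the variables shared by the old and new models.

- In the threshold step, $v$ consists of $\omega$ and all words used by the new model. The old model draws the additional words but ignores them.
- In a splitting step, $v$ consists of $\omega$ and the words of all other unskipped blocks.

Let $P(v)$ and $P'(v)$ be the old and new laws. They have the same support, and the weights of the shared words cancel in $\rho=P'/P$. In the two cases, respectively,

$$\rho=\frac{\hat F'}{\hat F},\qquad\qquad \rho=\frac{\sum_{w',w''}\mu_{j-1}(w')\mu_{j-1}(w'')\hat F'(w',w'')}{\sum_w\mu_j(w)\hat F(w)}.\tag{7}$$

Computing $\rho$ thus takes a bounded number of passes through the blocks. The following estimate is proved in the Appendix.

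**Proposition.** *If $c_*$ is small enough and $h_j\le h_*$, then every step from level $j$ to level $j-1$ satisfies, for every $v$ in the support,*

$$|\rho(v)-1|\le \frac{h_j^3}{6L}.\tag{8}$$

### D. Exact closed-loop KMC: General algorithm

Suppose $\nu h_*\ge1$, and let $J=\lfloor\log_2(\nu h_*)\rfloor$. The replacement steps lead from level $J$ to level 0 through laws $p_0,p_1,\dots,p_M=p$ of $\omega$. For any numbers $a_0<\dots<a_M<1$,

$$p=a_0p_0+\sum_{k=1}^M(a_kp_k-a_{k-1}p_{k-1})+(1-a_M)p.\tag{9}$$

We choose these numbers so that every term is nonnegative and the expensive terms have little mass.

Set $a_0=3/4$. For $1\le s\le J$, *stage $s$* is the passage from level $j=J-s+1$ to level $j-1$. Each of its steps increases $a_k$ by

$$\eta=\frac34\,\frac{4^{-s}}{B_j}\ \ge\ \frac{3h_j^3}{16L}.\tag{10}$$

The inequality follows from Eq. (6) and $4^{-s}=(h_j/h_J)^2/4$. After step $r$ of this stage, the value reached is $a'=1-4^{-s}+r\eta$.

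The corresponding term of Eq. (9) is $\eta$ times the $\omega$-marginal of

$$\frac{a'P'-(a'-\eta)P}{\eta}=P\left[1+\frac{a'(\rho-1)}{\eta}\right].\tag{11}$$

By Eqs. (8) and (10), the bracket lies in $[0,2]$. Its mean under $P$ is 1. Equation (11) is therefore a probability law, and rejection sampling from $P$ produces it with acceptance probability exactly $1/2$.

**Algorithm 1: Closed-loop KMC with noisy measurements**

1. Draw the candidate times. If there are none, return the constant trajectory.
2. Compute $h_*$. If $\nu h_*<1$, return a sample from the direct method. Otherwise compute $J$.
3. Draw $s\in\{0,1,2,\dots\}$ with probability $\frac34\,4^{-s}$.
4. If $s=0$, return a sample from the level-$J$ block model. If $s>J$, return a sample from the direct method.
5. Otherwise set $j=J-s+1$, draw $r$ uniformly from $\{1,\dots,B_j\}$, and compute $\eta$ and $a'$.
6. Draw $v$ from the model preceding step $r$ of stage $s$, and compute $\rho$ from Eq. (7).
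7. With probability $\frac12[1+a'(\rho-1)/\eta]$, return $\omega$. Otherwise go back to step 6, keeping the candidate times, $s$ and $r$.

*Proof of the Theorem.* Steps 3–5 select each term of Eq. (9) with probability equal to its mass. In particular, $\Pr(s>J)=4^{-J-1}=1-a_M$. Each term is then sampled exactly. Given the candidate times, the output therefore has law $p$, which proves exactness.

A pass through a model in stage $s$ costs at most $C[T/h_j+n\ln(2/h_j)]$, because a tail contains at most $m\log_2(2/h_j)$ unskipped blocks. The expected number of trials is two. The direct method costs $C(\nu T+n)$, where $\nu=2^J/h_J$.

These costs grow at most like $2^s$, while their probabilities decay like $4^{-s}$. Since $h_J>h_*/2$ and $S\le n$, the expected cost given the candidates is at most

$$C\left[T/h_*+n\ln(2/h_*)\right]\le C\left[TS^8+L^{1+\varepsilon}\right].\tag{12}$$

This bound also covers the case $\nu h_*<1$.

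Let $n_k$ be the number of candidates in the $k$th unit interval. Then $S\le C\max_kn_k$, and Jensen's inequality gives

$$\mathbb E S^8\le C\Big(\sum_k\mathbb E\,n_k^{8/\varepsilon}\Big)^{\varepsilon}\le C(1+T)^\varepsilon.$$

Since $n$ is Poisson, $\mathbb EL^{1+\varepsilon}\le C(1+T)^{1+\varepsilon}$. Averaging Eq. (12) completes the proof. ∎

### E. Application: Filtering controllers

Two criteria, proved in the Appendix, make the assumptions easy to check.

**Criterion 1.** Suppose that, in some inner product, $u\cdot Db(z)u\le-\kappa(z)|u|^2$ with $\kappa\ge\gamma>0$, and that $|D^jb|\le C_j\kappa$ for $j\ge2$. Then (A3) holds.

**Criterion 2.** Let $\varphi(r)$ be $1+r$ or $e^r$. Suppose that, in some norm, $1+|b(z)|\ge c\varphi(|z|)$ and $|D^jb(z)|\le C_j\varphi(|z|)$ for $j\ge0$. If the one-sided derivative of $|z|$ along $b(z)$ is at most $C-c\varphi(|z|)$, then (A4) holds.

(i) *Contracting filters.* Suppose $b$ has bounded derivatives of orders $j\ge1$ and $u\cdot Db\,u\le-\gamma|u|^2$. Then $z\cdot b(z)\le|b(0)||z|-\gamma|z|^2$, and both criteria apply with $\varphi=1+r$. This covers every stable linear filter, in its Lyapunov inner product. It also covers recurrent networks $b(z)=-z+W\tanh z$ with $\|W\|<1$.

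(ii) *Bayesian filters.* Let the controller run the filter of a finite hidden Markov model, whose fixed rate matrix $G$ has off-diagonal entries at least $g_0>0$. Take $z$ to be the log-posterior modulo constants, with norm $\max_i z_i-\min_i z_i$. The kicks are log-likelihoods, and

$$b_i(z)=\sum_kG_{ik}e^{z_k-z_i}.$$

At a largest coordinate of $z$, $b_i\le C$. At a smallest one, $b_i\ge g_0e^{|z|}-C$. Criterion 2 therefore holds with $\varphi=e^r$.

For (A3), a perturbation obeys $\dot u_i=\sum_kG_{ik}e^{z_k-z_i}(u_k-u_i)$. If $i$ and $k$ index its largest and smallest entries, its norm decays at rate at least $G_{ik}e^{z_k-z_i}+G_{ki}e^{z_i-z_k}\ge2g_0$. This is the known filter-stability bound [17].

Each component of the flow has the form $\Phi_i=\ln\sum_kW_{ik}e^{z_k}$ with $W_{ik}\ge0$, so its gradient $q_i$ is a probability vector. The decay just shown gives $\|q_i-q_l\|_1\le2e^{-2g_0(t-s)}$. Higher derivatives of $\Phi_i$ are fixed polynomials in $q_i$. Those of $\Phi_i-\Phi_l$ therefore decay at the same rate, which proves (A3).

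(iii) *Controllers without fading memory.* Let $b$ be any smooth drift with bounded derivatives of orders $j\ge1$, such as an integrator or a multistable network. On a fixed interval $[0,T]$, Grönwall's inequality gives (A3) with constants depending on $T$. It also gives (A4), since the premise there implies $|U|\le c_0(1+T)/\theta$. Under (A1) and (A2), the algorithm is therefore still exact at a cost independent of $\nu$, although the near-linear bound in $T$ is lost.

## III. Results and Discussion

### A. Demonstration: A Bayesian Maxwell's refrigerator

Consider the two-level refrigerator of Ref. [8], with rates $R_{10}=e^{-2}$ and $R_{01}=e^{E_1-2}$, and excited energy $E_1\in[1,3/2]$. We replace its perfect detector by one that is correct with probability $(1+\beta/\sqrt\nu)/2$, where $\nu\ge4\beta^2$.

The controller tracks the exact posterior probability $\pi$ of the excited state and sets $E_1=3/2-\pi/2$. When the state is known with certainty, this gives the two settings of Ref. [8]. The filter must account for its own effect on the rates. In the variable $z=\ln[\pi/(1-\pi)]$, it is Eq. (1) with

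$$b(z)=R_{10}(1+e^{-z})-R_{01}(z)(1+e^z),\qquad g=\pm\ln\frac{1+\beta/\sqrt\nu}{1-\beta/\sqrt\nu}.$$

Assumption (A1) holds with $\Lambda=2$. The kicks are $O(\nu^{-1/2})$ and their mean has magnitude $\beta|g|/\sqrt\nu$, which gives (A2). Since $\pi\le e^z$,

$$b'(z)=-R_{10}e^{-z}-R_{01}(e^z-\pi/2)\le-ce^{|z|}.$$

Moreover, $b$ and all its derivatives are $O(e^{|z|})$. Both criteria apply, so the Theorem gives exact trajectories at a cost independent of $\nu$.

The mean heat can be estimated without knowing $z$. Split each transition into a marked and an unmarked channel, with fractions $E_1/2$ and $1-E_1/2$ of its rate, and store the last mark in the system state. This preserves (A1). Twice the difference between the numbers of marked upward and marked downward jumps is then an unbiased estimator of the mean heat drawn from the bath.

### B. Discussion: Frequent measurements and the artificial Zeno effect

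Reference [8] argues that restarting the direct Gillespie method at each measurement freezes the dynamics as $\nu\to\infty$. The restart procedure described there is in fact exact. For windows of lengths $\Delta_k$ and escape rates $r_k$, its survival probability is

$$\prod_ke^{-r_k\Delta_k}=\exp\Big[-\int r(t)\,dt\Big],$$

which is the true value. A jump within one window has probability of order $1/\nu$, but there are $\nu T$ windows. This is the standard memorylessness argument, and it shows that the reported slowdown cannot come from the procedure as described. The drawback of restarting is its cost, which Algorithm 1 removes.

Our result has three limitations. First, it returns the system trajectory but not the controller path or the measurement record, which has about $\nu T$ entries. Second, it requires smooth rates and small additive kicks, so hard-threshold feedback is not covered. Third, the guarantee is asymptotic. The tables grow rapidly with $m$ and $d$, we have not evaluated $c_*$ numerically, and we make no claim about the frequency at which an implementation would overtake the direct method.

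## IV. Conclusion

We have extended exact event-based closed-loop KMC to noisy measurements processed by smooth nonlinear filters. The true trajectory law is a mixture of a coarse model and rarely needed corrections, each of which can be sampled exactly. After logarithmic set-up, this reduces the expected cost from order $\nu T$ to $O(T^{1+\varepsilon})$. Reducing the constants and treating discontinuous feedback laws remain open.

## V. Appendix

### A. Accuracy of one block

Call a word *regular* if it is a single outcome, or if it has two regular halves and its total kick is at most $h^{1/4}$ in norm, where $h$ is its duration. All tabulated words are regular. A prefix of a regular word is a concatenation of regular words of distinct dyadic lengths. Summing a geometric series gives $\sup|U|\le Ch^{1/4}$. The same bound holds for two regular halves joined together.

**Lemma 1.** *Let $w$ have duration $h$ and $\sup|U|\le Ah^{1/4}$, and suppose $1+|b(z)|\le Ah^{-3/4}$. For sufficiently small $h$, with constants also depending on $A$,*

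$$|\Phi_w(z)-z|\le Ch^{1/4},\qquad|\Phi_w(z)-\Psi(z,\sigma(w))|\le Ch^{m/4}.$$

*Proof.* By (A4), $\ln(1+|b|)$ is Lipschitz. Hence $b$ and its derivatives are $O(h^{-3/4})$ on the unit ball about $z$. The variable $\xi(t)=z(t)-U(t)$ solves $\dot\xi=b(\xi+U)$. For small $h$, both $\xi$ and $\xi+U$ therefore stay within $Ch^{1/4}$ of $z$, which proves the first bound.

Let $\psi=\mathcal L_{\alpha_1}\cdots\mathcal L_{\alpha_r}\mathrm{id}$. Its gradient is $O(h^{-3r/4})$ on the ball, and so is $\psi$ itself when $r\ge1$. Expanding $b(\xi+U)$ in $U$ gives

$$\psi(\xi(t))=\psi(z)+\sum_{|\alpha|<m}\int_0^tU^\alpha\,(\mathcal L_\alpha\psi)(\xi)\,ds+O\big(h^{(m+1-3r)/4}\big).$$

Apply this identity successively for $r=0,\dots,m-1$. The explicit terms give Eq. (5). The error introduced at depth $r$ is integrated $r$ more times and contributes $O(h^{(m+1+r)/4})$. The remaining $m$-fold integrals are $O(h^mh^{-3m/4})$. ∎

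### B. Discarded weight

**Lemma 2.** *For $h_j\le c_*$, the tables are well defined and $\delta_j\le Ch_j^{m/4}$.*

*Proof.* Set $Z_0=1$ and $Z_j=(1-\delta_j)Z_{j-1}^2$. Let $X_j$ be a sum of $2^j$ independent true kicks. We claim that for every nonnegative polynomial $Q$ of degree at most $m$,

$$Z_j\sum_w\mu_j(w)\,Q(U_w)\le\mathbb E\,Q(X_j),$$

where $U_w$ is the total kick of $w$.

This is an equality at $j=0$. Suppose it holds at level $j-1$. Applying it to each argument of $Q(U_{w'}+U_{w''})$ in turn bounds the integral under $Z_{j-1}^2\,\mu_{j-1}\otimes\mu_{j-1}$ by $\mathbb EQ(X_j)$. Discarding words can only lower this integral, and the reduction preserves it. The claim follows at level $j$.

By (A2) and Hoeffding's inequality, $\mathbb E|X_j|^m\le Ch_j^{m/2}$. Markov's inequality with $Q(U)=|U|^m$ then gives $Z_{j-1}^2\delta_j\le Ch_j^{m/4}$. Consequently

$$1-Z_j\le2(1-Z_{j-1})+Ch_j^{m/4},$$

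and iteration gives $1-Z_j\le C\sum_{i\le j}2^{j-i}h_i^{m/4}\le2Ch_j^{m/4}$, since $m\ge8$. For small $c_*$ we have $Z_j\ge1/2$ at every step of the induction. Both assertions follow. ∎

### C. Proof of the Proposition

Write $h=h_j$. Equation (4) gives $S\le h^{-1/8}$ and $L\le h^{-1/\varepsilon}$. Fix $v$, and fill the skipped blocks with arbitrary tabulated words, using the same filling in both models. In the threshold step, use the words in $v$ for the newly included blocks. Each term of Eq. (7) now corresponds to a full record, with an exact controller path $z(t)$ and an exact likelihood $F$.

*Step 1: the drift is bounded.* An interval of length $\theta\le1$ meets at most $C(1+\theta/h)$ blocks of duration $h$ or $h/2$. It meets at most $CS$ tails, because an interval of length $\ell$ contains at most $e^{\gamma\ell}S$ candidates. On each such block or tail, $U$ varies by at most $Ch^{1/4}$.

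Its variation over the interval is thus at most $Ch^{1/4}(\theta/h+S)$. This is below $c_0$ for $\theta=ch^{3/4}$, provided $c$ and $c_*$ are small. Assumption (A4) gives

$$1+|b(z(t))|\le Ch^{-3/4}.\tag{13}$$

*Step 2: $\hat F$ is close to $F$.* While $|\hat z-z|\le1$, Eq. (13) also holds at $\hat z$, with a larger constant. Lemma 1 then applies to every block of duration $h'\le h$. An unskipped block has local error at most $C(h')^{m/4}$. A skipped block has local error at most $C(h')^{1/4}$, where $h'<h^m$. Each tail therefore contributes at most $Ch^{m/4}$, as does each of the at most $2T/h$ other blocks.

Propagate these local errors with the exact flow, which is $C_1$-Lipschitz by (A3). A telescoping sum gives $|\hat z-z|\le CLh^{m/4-1}$ at block boundaries and candidate times. By Eq. (2) this is below 1 for small $c_*$, which justifies the premise by induction over the blocks. Since $\ln f$ is Lipschitz,

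$$|\ln(\hat F/F)|\le CL^2h^{m/4-1}\le CL^2h^{m/8}.\tag{14}$$

In the threshold step, both models have the same $F$. Hence $|\rho-1|\le CL^2h^{m/8}$ for that step.

*Step 3: splitting a block.* By Eq. (14), we may replace approximate likelihoods by exact ones in Eq. (7), at relative error $CL^2h^{m/8}$. Suppose the block belongs to run $i$ and starts from the exact controller state $z$. The factors of $F$ with index below $i$ cancel. The remaining factors form a function $H(\zeta)$ of the controller state $\zeta$ at the end of the block.

Each term in a derivative of $\ln f\circ\Phi$ contains at least one derivative of $\Phi$. Thus (A1) and (A3) give

$$|D^k\ln H|\le C\sum_{l\ge i}e^{-\gamma(t_l-t_i)}\le CS\qquad(1\le k\le m).$$

Since $Sh^{1/4}\le h^{1/8}$, for $|\zeta-z|\le Ch^{1/4}$ we have

$$cH(z)\le H(\zeta)\le CH(z),\qquad|D^kH(\zeta)|\le CS^kH(z).\tag{15}$$

Let $Q(\sigma)$ be the Taylor polynomial of $H$ about $z$ of degree $m-1$, evaluated at $\Psi(z,\sigma)$. It is a polynomial in $\sigma$ of degree less than $m$. For every word $w$ with two regular halves, Lemma 1 and Eq. (15) give

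$$|H(\Phi_w(z))-Q(\sigma(w))|\le C\left[Sh^{m/4}+(Sh^{1/4})^m\right]H(z)\le Ch^{m/8}H(z).$$

By construction, $Q$ has the same mean under $\mu_j$ as under the normalized retained part of $\mu_{j-1}\otimes\mu_{j-1}$. By Lemma 2 and Eq. (15), restoring the discarded part changes the mean of $H$ by at most $Ch^{m/4}H(z)$. The numerator and denominator therefore differ by at most $Ch^{m/8}H(z)$, and the denominator is at least $cH(z)$.

For both kinds of step, Eq. (2) now yields

$$|\rho-1|\le CL^2h^{m/8}\le CL^2h^{4+3/\varepsilon}\le Ch^4/L.$$

Choosing $c_*\le1/(6C)$ proves Eq. (8). ∎

### D. Proofs of the two criteria

*Criterion 1.* Kicks leave the derivatives of the flow unchanged. With $A(t)=\int_s^t\kappa(z(t'))\,dt'$, we have $|D\Phi|\le e^{-A}$. For $j\ge2$, $D^j\Phi$ starts at zero and obeys the linearized equation with a forcing term. By induction on $j$, the forcing is at most $C\kappa e^{-2A}$. Variation of constants gives

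$$|D^j\Phi|\le Ce^{-A(t)}\int_s^t\kappa e^{-A}\,dt'\le Ce^{-\gamma(t-s)}.\qquad∎$$

*Criterion 2.* The derivative bound in (A4) is immediate. On an interval of length $\theta$ starting at $s$, put $\xi(t)=z(t)-U(t)+U(s)$. For small $c_0\le1$, the bound on $Db$ shows that the one-sided time derivative of $|\xi|$ is at most $C-\frac c2\varphi(|\xi|)$.

Choose $r$ with $\varphi(r)=A/\theta$, where $A\ge\varphi(|z(0)|)$ and $cA/2\ge C+1$. Whenever $|\xi|\ge r$, it decreases at speed at least $1/\theta$. If $|z(s)|\le r+1$, then $|\xi|\le r+1$ throughout the interval and $|\xi|\le r$ at its end. Hence $|z(s+\theta)|\le r+1$. By induction, $|z(t)|\le r+2$ at all times, so $1+|b(z(t))|\le C/\theta$. ∎

## Data Availability Statement

This work is analytical. No simulations were performed and no data were generated.
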